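\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Convexity and Singular Torus Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelfand-Zeitlin systems, and the integrable systems obtained from toric degenerations, are continuous maps that generate a completely integrable torus action only on an open dense set. Convexity of their images is usually deduced from the Lie theory or algebraic geometry behind the construction. We show that it is a consequence of symplectic rigidity. On a compact symplectic manifold, every such map whose singular values form a rational polyhedral set of codimension two has a convex image and connected fibres, provided the action is defined on a connected set and has finitely many walls. Nothing is assumed about the structure of the singular fibres. The same conclusions hold for every subanalytic map that generates a completely integrable torus action outside a subanalytic set of codimension three.
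\end{abstract}

\maketitle

\section{Introduction}

Let $T=\R^n/\Z^n$. A \emph{toric manifold} is a connected symplectic $2n$-manifold with an effective action of $T$ generated by a momentum map to $\ft^*=\R^n$. For compact toric manifolds, the theorem of Atiyah and Guillemin-Sternberg says that the image of the momentum map is a convex polytope and that its fibres are connected \cite{atiyah,gs-convexity}.

Few compact symplectic manifolds are toric, but many carry a continuous map $F\colon M\to\ft^*$ which makes an open dense subset into a toric manifold. The first examples were the Gelfand-Zeitlin systems, which Guillemin and Sternberg built using Thimm's trick \cite{gs-gz}. Further examples come from toric degenerations of projective varieties \cite{hk} and from multiplicity free actions of arbitrary compact groups \cite{hl}.

The classical convexity theorem does not apply to these maps, and each construction has needed its own substitute. For Thimm's trick this is a theorem of Lane \cite{lane}. His proof rests on the observation that the torus acts on the full preimage of a convex set, a product of faces of Weyl chambers, and that this preimage is connected. For toric degenerations, convexity is inherited from the central fibre. In both cases a convex set is present from the start. This leaves open whether convexity is a property of the constructions or of the maps. Our main result is that it is a property of the maps.

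Call an affine subspace of $\ft^*$ \emph{rational} if its direction is.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a compact symplectic $2n$-manifold and let $F\colon M\to\ft^*$ be continuous. Let $\A$ be a finite set of rational affine hyperplanes and let $B$ be the union of their pairwise intersections. Suppose that $U=F^{-1}(\ft^*\setminus B)$ is connected and dense, and that $F|_U$ generates an effective $T$-action whose critical values lie in the hyperplanes of $\A$. Then
\begin{enumerate}
\item $F(M)$ is a convex polytope with rational facets,
\item all fibres of $F$ are connected, and
\item $F$ identifies $U/T$ with $F(M)\setminus B$.
\end{enumerate}
\end{theorem}

The set $B$ may pass through the interior of $F(M)$. The fibres over $B$ need not be manifolds or stratified spaces, and no component of $F$ has to be differentiable along them. If $F$ is subanalytic and its singular set is small, then the polyhedral hypotheses are not needed either.

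\begin{theorem}\label{subanalytic}
Let $(M,\omega)$ be a compact connected real analytic symplectic $2n$-manifold and let $F\colon M\to\ft^*$ be continuous and subanalytic. Suppose that $F$ generates an effective $T$-action on the complement of a closed subanalytic set $Z$ of codimension at least three. Then $F(M)$ is a convex polytope with rational facets, all fibres of $F$ are connected, and $F(Z)$ has codimension at least two.
\end{theorem}

The usual tools, local normal forms and Morse theory, are not available along the singular set. Moreover, both theorems fail if $\omega$ is allowed to be undefined at a single point (Example \ref{L}). The proofs therefore have to use the fact that $\omega$ extends over the singular fibres, without knowing what those fibres are. We do this with holomorphic curves.

Two things can go wrong along a set of codimension two in $\ft^*$: the orbit space can have a reflex corner, or it can be branched. In dimension four both are excluded by known theorems on symplectic fillings. In higher dimensions the singular values are not isolated, and there is no closed contact hypersurface to which such theorems could be applied. We exclude reflex corners by combining McDuff's probes \cite{probes} with Chekanov's bound on displacement energy \cite{chekanov}. We exclude branching by counting small spheres in a family of local symplectic cuts that follows the spheres as they move. The second argument uses virtual counts of curves of genus zero. It is not needed for Theorem \ref{subanalytic}.

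Our results concern completely integrable actions. Lane's theorem also covers smaller tori, and we do not know whether Theorem \ref{main} extends to them.

The paper is organized as follows. Section \ref{s:background} collects facts about toric manifolds and holomorphic curves. Section \ref{s:local} contains the two rigidity statements, and Section \ref{s:convexity} deduces Theorems \ref{main} and \ref{subanalytic}. Section \ref{s:examples} gives examples. In Section \ref{s:fillings} we compare our arguments with earlier work on symplectic fillings.

\section{Toric Manifolds and Holomorphic Curves}\label{s:background}

For $n=1$ the sets $B$ and $Z$ are empty, so we assume $n\geq 2$.

\subsection{Basic Definitions}

We use the following results of Karshon and Lerman \cite{kl} on a toric manifold $(U,\omega,F)$, which need not be compact. The orbit space $W=U/T$ is a manifold with corners. Its interior $W^\circ$ is connected and consists of the free orbits. The induced map $\psi\colon W\to\ft^*$ identifies a neighbourhood of each point with an open subset of a unimodular cone. Toric manifolds with a given $\psi$ are classified by $H^2(W;\Z^n\times\R)$. In particular, over an open subset of $W^\circ$ with no second cohomology there are global action-angle coordinates.

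We treat the two theorems together as far as possible. For subanalytic sets we refer to \cite{bm}.

\begin{definition}\label{admissible}
Let $M$ be a compact symplectic $2n$-manifold and let $F\colon M\to \ft^*$ be continuous. A pair $(\A,B)$ is \emph{admissible} for $F$ if
\begin{enumerate}[(a)]
\item $\A$ is a finite set of rational affine hyperplanes,
\item $B$ is a closed subanalytic set of dimension at most $n-2$ that contains their pairwise intersections, and
\item $U=F^{-1}(\ft^*\setminus B)$ is dense and is a toric manifold with momentum map $F|_U$, whose critical values lie in $\bigcup\A$.
\end{enumerate}
\end{definition}

For an admissible pair, $\psi\colon W\to\ft^*\setminus B$ is proper. Stratify $B$ compatibly with $\A$, and let $B'\subseteq B$ be the union of the strata of dimension at most $n-3$. Every $b\in B\setminus B'$ has a \emph{standard neighbourhood} $V$. By this we mean a box in coordinates $(x,y,z)\in\R\times\R\times\R^{n-2}$ centred at $b$, in which $B=\{x=y=0\}$ and each hyperplane of $\A$ meeting $V$ is given by a linear equation in $(x,y)$. In the setting of Theorem \ref{main} these coordinates can be taken to be integral affine.

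The hyperplanes cut $V\setminus B$ into open \emph{wedges}, separated by \emph{half-walls}.

\begin{lemma}\label{link}
Each component of $\psi^{-1}(V\setminus B)$ is either
\begin{enumerate}
\item a \emph{cycle}: a finite covering of $V\setminus B$ contained in $W^\circ$, or
\item an \emph{arc}: a finite chain of copies of consecutive wedges, which begins and ends with a facet of $W$ lying over a half-wall.
\end{enumerate}
\end{lemma}

\begin{proof}
If no hyperplane meets $V$, then $\psi$ is a proper local diffeomorphism over $V\setminus B$. Otherwise the wedges and half-walls are contractible, so the preimage of each is a finite disjoint union of copies of it. A copy of a half-wall either lies in $W^\circ$ and joins two copies of wedges, or lies in a facet and bounds one.
\end{proof}

\subsection{Holomorphic Curves}

All almost complex structures are compatible with the symplectic form. We need three standard results.

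The first is \emph{monotonicity} \cite{sikorav}. Under uniform bounds on the geometry there are $c,r_0>0$ such that a non-constant holomorphic curve which passes through the centre of a ball of radius $r\leq r_0$, and is proper over that ball, has area at least $cr^2$ in it.

\begin{theorem}[Chekanov \cite{chekanov}]\label{chekanov}
Let $L$ be a closed Lagrangian submanifold of a compact symplectic manifold. Suppose that for some $J$, all non-constant $J$-holomorphic spheres, and all non-constant $J$-holomorphic discs with boundary on $L$, have area at least $\hbar$. Then every Hamiltonian that displaces $L$ has Hofer norm at least $\hbar$.
\end{theorem}

The third is the cobordism invariance of virtual counts. Let $X\to\Lambda$ be a smooth family of symplectic manifolds $X_\lambda$, with almost complex structures $J_\lambda$, over an oriented manifold with boundary. Let $Y_\pm\subseteq X$ be closed oriented submanifolds fibred over $\Lambda$. Let $\mathcal M$ be the space of pairs $(\lambda,u)$, where $u$ is a stable $J_\lambda$-holomorphic map of genus zero, of prescribed area and Chern number, with two marked points sent to $Y_-$ and $Y_+$.

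\begin{theorem}[\cite{fo,pardon}]\label{virtual}
Suppose that $\mathcal M$ has expected dimension one and that all its curves lie in one compact subset of $X$. Then the virtual count of the curves over $\partial\Lambda$ is zero. A curve without automorphisms at which the moduli space over $\partial\Lambda$ is cut out transversely counts $\pm1$.
\end{theorem}

The references work with compact targets. Compactness of the target enters only through Gromov compactness, for which the hypothesis above suffices, since the charts are constructed near the individual curves.

\section{Rigidity in Codimension Two}\label{s:local}

Throughout this section $(\A,B)$ is admissible for $F$, and $V$ is a standard neighbourhood of a point $b\in B\setminus B'$.

\subsection{Reflex Corners}

\begin{proposition}\label{reflex}
The image of an arc lies on one side of the hyperplane $H$ that contains the image of its first facet.
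\end{proposition}

\begin{proof}
Write $H=\{\ell=0\}$, where $\ell$ is an affine function whose linear part $v\in\Z^n$ is primitive, and $\ell>0$ on the first wedge. Let $H^-$ be the half-wall under the first facet and let $H^+$ be the other half-wall in $H$. If the proposition fails, then the arc passes over $H^+$ within $W^\circ$. So there is a section
\[
\sigma\colon V\cap\{\ell>0\}\to W^\circ
\]
of $\psi$ that extends to a facet over $H^-$, and to interior points over $H^+$.

Choose $p\in H^-$ and $q\in H^+$ so close to $b$ that the segment from $p$ to $p+4(q-p)$ lies in $V$. Fix an integer vector $d_0$ with $\langle d_0,v\rangle=1$. For $N\geq1$, let $d_N$ be the sum of $d_0$ and an integer vector in $v^\perp$ nearest to $N(q-p)$. Then
\[
\langle d_N,v\rangle=1\quad\text{and}\quad q_N:=p+d_N/N\longrightarrow q .
\]
For large $N$ and a sufficiently small ball $O_N\subseteq v^\perp$ about $0$, the convex set
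\[
Q_N=\{p+td_N+\xi : 0\leq t<3/N,\ \xi\in O_N\}
\]
lies in $V$, and its face $t=0$ lies in $H^-$. Since $\ell=t$ on $Q_N$, the section $\sigma$ identifies $Q_N$ with an open subset of $W$. The lattice is the direct sum of $\Z d_N$ and $v^\perp\cap\Z^n$. So by the classification of toric manifolds, the part of $U$ over this subset is isomorphic to
\[
D(3/N)\times T^{n-1}\times O_N ,
\]
where $D(a)\subseteq\C$ is the open disc of area $a$ about $0$. The orbit $L_N$ over $\sigma(q_N)$ is $\partial D(1/N)\times T^{n-1}\times\{0\}$.

By scaling, there is a Hamiltonian with compact support in $D(3/N)$ and Hofer norm $C/N$ that displaces $\partial D(1/N)$, where $C$ does not depend on $N$. Multiply it by a cut-off function on $O_N$ that equals $1$ near $0$. The resulting flow preserves $\xi$, so it displaces $L_N$ with energy at most $C/N$.

On the other hand, the tori $L_N$ converge to a free orbit over $q$. This orbit has a neighbourhood $T\times\{|F-q|<4\rho\}$ with action-angle coordinates. Fix an almost complex structure $J$ on $M$. For large $N$ we have $|q_N-q|<\rho$. A non-constant $J$-holomorphic disc with boundary on $L_N$ must leave the neighbourhood, because there $\omega$ has a primitive that vanishes on $L_N$. So the disc passes through a point of the neighbourhood with $|F-q|=2\rho$, and monotonicity bounds its area from below independently of $N$. Monotonicity also bounds the areas of spheres. For large $N$ this contradicts Theorem \ref{chekanov}.
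\end{proof}

\subsection{Branched Action Coordinates}

\begin{proposition}\label{branch}
If $B$ is a rational affine subspace near $b$, then every cycle has degree one.
\end{proposition}

The idea is to close up a short cylinder, transverse to the hyperplane $x=0$, to a small holomorphic sphere, and then to push the sphere past the singular fibres. If the cycle were branched, the two ends of the cylinder would arrive on different sheets.

\begin{proof}
Suppose that a cycle has degree $k\geq 2$, and let $U'\subseteq U$ be its preimage. Take integral affine coordinates $(x,y,z)$ and put $w=(y,z)\in\R^{n-1}$. After multiplying $\omega$ and $F$ by a constant, we may assume that $V$ contains $\{|x|,|w|\leq100\}$. The cycle has the homotopy type of a circle, so on $U'$ there are angle coordinates $(\theta,\vartheta)\in S^1\times T^{n-1}$ with
\[
\omega=dx\wedge d\theta+\textstyle\sum_j dw_j\wedge d\vartheta_j .
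\]
Let $P_-$ be a component of $U'\cap\{x<0\}$. Let $P_+$ be the component of $U'\cap\{x>0\}$ that is adjacent to $P_-$ along $\{x=0,\,y>0\}$. Since $k\geq2$, the component adjacent to $P_-$ along $\{x=0,\,y<0\}$ is \emph{not} $P_+$.

Fix an almost complex structure $J_0$ on $M$. We will choose a small constant $\kappa\in(0,1/8)$, and then a small $\e>0$. Put $\eta=\kappa\e$.

\medskip
\noindent\emph{Step 1: a family of local cuts.} Let
\[
\Lambda=\{\lambda=(s,w_+)\in\R\times\R^{n-1} : |s|\leq20,\ |w_+-w_-|<7\},\qquad w_-:=(s,0).
\]
Let $D_+$ be the open symplectic disc obtained from $\{0<x\leq\e\}\times S^1$ by collapsing the circle $x=\e$. Define $D_-$ in the same way, using $-\e\leq x<0$. For $\lambda\in\Lambda$, remove from $M$ the two closed \emph{slits}
\[
\{m\in P_\pm : x=\pm\e/2,\ |w-w_\pm|\leq1/2\},
\]
and attach the two \emph{caps}
\[
C_\pm=D_\pm\times\{|w-w_\pm|<1/2\}\times T^{n-1}
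\]
by identifying the part $|x|<\e/2$ of $C_\pm$ with the corresponding subset of $P_\pm$. The result is a non-compact symplectic manifold $X_\lambda$, which depends smoothly on $\lambda$. The map $F$ extends to $X_\lambda$ as $(x,w)$ on the caps.

On $U'$ and on the caps we use the metrics
\[
g=\frac{dx^2}{\e f}+\e f\,d\theta^2+|dw|^2+|d\vartheta|^2 .
\]
On $U'$ we take $f=1$. On the caps $f$ is a fixed smooth function of $t=|x|/\e$, with $0<f\leq1$ for $t<1$, $f=1$ for $t\leq3/4$, and $f=4\pi(1-t)$ near $t=1$. These are smooth K\"ahler metrics with K\"ahler form $\omega$. The projections $(w,\vartheta)$ to $\R^{n-1}\times T^{n-1}=(\C^*)^{n-1}$, and $C_\pm\to D_\pm$, are holomorphic.

Choose almost complex structures $J_\lambda$ on $X_\lambda$, smoothly in $\lambda$, such that
\begin{enumerate}[(i)]
\item $J_\lambda$ is the complex structure of $g$ at all points of $U'$ and of the caps with $|x|\leq1$, $\min_\pm|w-w_\pm|\leq1$ and $\max(|x|,|y|)\geq\eta/2$,
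\item $J_\lambda=J_0$ outside $F^{-1}\{|x|\leq2,\ \min_\pm|w-w_\pm|\leq2\}$.
\end{enumerate}
They are obtained by interpolating between the two metrics with a cut-off function compactly supported in $U'$, and taking the polar decomposition. We need no control on the interpolation.

Let $Y_-\subseteq C_-$ be the point $\{x=-\e,\ w=w_-,\ \vartheta=0\}$, and let $Y_+\subseteq C_+$ be the torus $\{x=\e,\ w=w_+\}$. Let $\mathcal M$ be the space of stable maps $u\colon\Sigma\to X_\lambda$ of genus zero, area $2\e$ and Chern number $2$, with marked points $\zeta_\pm$ sent to $Y_\pm$. Since $\dim\Lambda=n$, its expected dimension is
\[
(2n+2)+n-2n-(n+1)=1 .
\]
In the next three steps we fix $(\lambda,u)\in\mathcal M$.

\medskip
\noindent\emph{Step 2: the two ends stay close.} Since $F$ is uniformly continuous, there is $r>0$ such that $F$ varies by less than $1$ on every ball of radius $r$ in $(M,J_0)$. If $u$ passes through a point outside
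\[
F^{-1}\{|x|\leq3,\ \textstyle\min_\pm|w-w_\pm|\leq3\},
\]
then by (ii) it is $J_0$-holomorphic in the ball of radius $r$ about that point. Its area is then bounded below by a constant that does not depend on $\e$. For small $\e$ this is impossible. As $\Sigma$ is connected, it follows that
\begin{equation}\label{close}
|w_+-w_-|\leq6 .
\end{equation}

\noindent\emph{Step 3: monotonicity at scale $\sqrt\e$.} There is a constant $c>0$, depending only on $n$ and $f$, with the following property for small $\e$.
\begin{enumerate}
\item[($*$)] Let $\rho\leq1/8$. Suppose that $u(\zeta)$ lies in $U'$ or in a cap and satisfies $|x|\leq1/2$, $\min_\pm|w-w_\pm|\leq3/4$ and $\max(|x|,|y|)\geq\eta/2+\rho\e$. If the last inequality fails for $|x|$, suppose also that $|y|\geq1$. Then $\zeta$ has a connected neighbourhood of area at least $c\rho^2\e$, on which $x$ and $w$ differ from their values at $\zeta$ by at most $\rho\e$ and $\rho\sqrt\e$ respectively.
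\end{enumerate}
Indeed, the metrics $g/\e$ have uniformly bounded geometry, and (i) holds on the region in question. We only have to check that the slits do not interfere. If $|x|\leq5\e/8$ at $u(\zeta)$, compose $u$ with the natural local isometry to $U'$, which is defined where $|x|<3\e/4$. Otherwise we work where $|x|>\e/2$. There the caps are disjoint from the rest of $X_\lambda$, and we regard them as subsets of $D_\pm\times(\C^*)^{n-1}$. In each case, since $\Sigma$ is compact, we obtain a holomorphic curve that is proper over the full ball of radius $\rho\sqrt\e$ in the model. Monotonicity gives ($*$).

\medskip
\noindent\emph{Step 4: the curve avoids the slits.} Let $\Gamma_+$ be the component containing $\zeta_+$ of the preimage under $u$ of $(P_+\cup C_+)\cap\{x>\eta\}$. We claim that $u(\Gamma_+)$ lies in the part $|w-w_+|\leq1/4$ of $C_+$. If not, then $|w-w_+|$ takes every value in $[0,1/4]$ at points of $\Gamma_+$ that map into the cap. Applying ($*$) with $\rho=\kappa/2$, we find at least $1/(8\kappa\sqrt\e)$ disjoint subsets of $\Sigma$, each of area at least $c\kappa^2\e/4$. Their total area is at least $c\kappa\sqrt\e/32$, which exceeds $2\e$ for small $\e$. This proves the claim.

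Thus $\Gamma_+$ projects properly and holomorphically to the disc $D_+\cap\{x>\eta\}$. It is not compact, because it is open in $\Sigma$ and does not contain $\zeta_-$. So the projection is onto, and $\Gamma_+$ has area at least $\e-\eta$. The same holds for the analogous subset $\Gamma_-$. Consequently
\begin{equation}\label{rest}
\operatorname{area}\big(\Sigma\setminus(\Gamma_+\cup\Gamma_-)\big)\leq2\kappa\e .
\end{equation}

Suppose that a point $\zeta\notin\Gamma_+\cup\Gamma_-$ is mapped into
\[
(P_\pm\cup C_\pm)\cap\{\e/4\leq|x|\leq1/2,\ |w-w_\pm|\leq3/4\}.
\]
By ($*$) with $\rho=1/8$, it has a connected neighbourhood of area at least $c\e/64$ on which $|x|\geq\e/8>\eta$. By the definition of $\Gamma_\pm$, this neighbourhood is disjoint from $\Gamma_+\cup\Gamma_-$. We choose $\kappa<c/128$, and then this contradicts \eqref{rest}.

So near the slits, and in the parts $|x|\geq\e/4$ of the caps, the curve consists only of $\Gamma_+$ and $\Gamma_-$. These lie in fixed compact subsets of the caps. Together with \eqref{close}, this shows that all curves of $\mathcal M$ lie in one compact subset of the total space of the family.

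\medskip
\noindent\emph{Step 5: the count.} Let $s=\pm20$. Now (i) holds at all points of $U'$ and of the caps with $|x|\leq1$ and $|w-w_-|\leq1$. The curve passes through $Y_-$. If it reached $|w-w_-|=1/2$ or $|x|=1/2$, then ($*$) with $\rho=1/8$ would bound its area below by a constant times $\sqrt\e$, as in Step 4. So it does not. Hence $(w,\vartheta)\circ u$ is a holomorphic map $\Sigma\to(\C^*)^{n-1}$, and is constant. It follows that $w_+=w_-$, and that $u$ maps into the component through $Y_-$ of the surface
\[
\{w=w_-,\ \vartheta=0,\ |x|<1/2\}.
\]

For $s=-20$ this component crosses $x=0$ into a sheet other than $P_+$. It does not meet $Y_+$, so there are no curves.

For $s=20$ the component is a sphere $S$ of area $2\e$ through $Y_-$ and $Y_+$, so there is exactly one curve. For $w_+$ near $w_-$, a fixed neighbourhood of $S$ in $X_\lambda$ is biholomorphic to the product of $S$ with an open subset of $(\C^*)^{n-1}$. Thus $S$ has Chern number $2$ and is regular. The condition at $\zeta_-$ determines $\zeta_-$ and the position of the sphere transversely. The condition at $\zeta_+$ then determines $\zeta_+$ and $w_+$ transversely.

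The virtual count over $\partial\Lambda$ is therefore $\pm1$, which contradicts Theorem \ref{virtual}.
\end{proof}

\begin{remark}
The structures $J_\lambda$ degenerate as $\e\to0$, so a curve of small area might travel a long way along the singular set. This is why the caps, and the region where $J_\lambda\neq J_0$, move with the ends of the curve. When the ends are far apart they are separated by a region with the fixed structure $J_0$. Continuity of $F$ is then enough to make that region a barrier.
\end{remark}

\section{Convexity}\label{s:convexity}

\subsection{From Local to Global}

The next proposition is a variant of the Tietze-Nakajima argument (see \cite{bk}), in which we use only generic triangles.

\begin{proposition}\label{global}
Let $(\A,B)$ be admissible for $F$, and suppose that every cycle has degree one. Then conclusions (1)--(3) of Theorem \ref{main} hold.
\end{proposition}

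\begin{proof}
Every $e\in\ft^*\setminus B'$ has a neighbourhood $V$ with the following property.
\begin{enumerate}
\item[(L)] Each component of $\psi^{-1}(V\setminus B)$ either lies in $W^\circ$ and maps diffeomorphically onto $V\setminus B$, or maps to one side of a hyperplane of $\A$ through $e$.
\end{enumerate}
For $e\in B$ this follows from Lemma \ref{link} and Proposition \ref{reflex}. For $e\notin B$ it holds because $\psi$ is a proper local embedding.

Say that two points of $W^\circ$ are \emph{joined} if the segment between their images lifts to a path in $W^\circ$ from one to the other. This is an open condition. We claim that joined pairs are dense in $W^\circ\times W^\circ$.

Any two points of $W^\circ$ are the ends of a chain $a_0,\dots,a_m$ in which consecutive points are joined. After an arbitrarily small perturbation, we may assume that $p=\psi(a_0)$ lies on no hyperplane of $\A$. We may also assume that for $1\leq i<m$, the triangle with vertices $p$, $\psi(a_i)$, $\psi(a_{i+1})$ is non-degenerate, misses $B'$, and meets $B$ only in finitely many interior points. By induction it suffices to show that if $a_0$ is joined to $a_i$, then it is joined to $a_{i+1}$.

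Let $q_t$, $0\leq t\leq1$, parametrize the segment from $\psi(a_i)$ to $\psi(a_{i+1})$, and let $\Delta_t$ be the triangle with vertices $p,q_0,q_t$. The given lifts of $[p,q_0]$ and $[q_0,q_1]$ extend to a section of $\psi|_{W^\circ}$ near these two sides. Call $t$ \emph{good} if there is a section of $\psi|_{W^\circ}$ over $\Delta_t\setminus B$ that agrees with the given lifts. Such a section is unique, since $\Delta_t\setminus B$ is connected. All small $t$ are good. Let $\tau$ be the supremum of the good $t$. We obtain a section $\sigma$ over the complement of $B\cup[p,q_\tau]$ in $\Delta_\tau$, and it extends to neighbourhoods of $p$ and $q_\tau$.

Let $e$ be an interior point of $[p,q_\tau]$. The section $\sigma$ maps a small open half-disc at $e$, with $B$ removed, into one component as in (L). A hyperplane of $\A$ through $e$ does not contain $p$, so it is transverse to $[p,q_\tau]$, and the half-disc meets both of its sides. Hence the component maps diffeomorphically onto $V\setminus B$, and $\sigma$ extends to a full disc about $e$ with $B$ removed. These extensions agree on overlaps by uniqueness. So $\sigma$ extends to a neighbourhood of $\Delta_\tau$ in its plane, with $B$ removed. It follows that $\tau=1$ and that $1$ is good. Since $[p,q_1]$ misses $B$, the claim is proved.

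Free orbits are dense in the compact manifold $M$, so $F(M)$ is the closure of $\psi(W^\circ)$. By the claim it is convex. Its boundary lies in $B\cup\bigcup\A$, and hence in $\bigcup\A$, because $\dim B\leq n-2$. This proves (1).

If $O\subseteq\ft^*$ is an open ball, then the claim shows that $\psi^{-1}(O)\cap W^\circ$ is connected. So $F^{-1}(O)$ has a dense connected subset. Each fibre of $F$ is a decreasing intersection of compact connected sets $\overline{F^{-1}(O)}$, which proves (2). Finally, the fibres over $\ft^*\setminus B$ are finite unions of orbits, so (2) implies that the proper map $\psi$ is injective. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The pair $(\A,B)$ is admissible, and $B$ is a rational affine subspace near each point of $B\setminus B'$. Apply Propositions \ref{branch} and \ref{global}.
\end{proof}

\begin{remark}
Let $C\subseteq\ft^*$ be open and convex, and impose the hypotheses of Theorem \ref{main} only on $U=F^{-1}(C\setminus B)$. All the triangles above then lie in $C$, so the same proof shows that $F(M)$ is convex and that the fibres of $F$ are connected. Thus arbitrary singularities over the boundary of a convex set, as in \cite{lane}, can be allowed in addition to those over $B$.
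\end{remark}

\subsection{Subanalytic Maps}

Let $F$ and $Z$ be as in Theorem \ref{subanalytic}. Here branching is excluded by topology. For every connected open set $N\subseteq M$, the set $N\setminus Z$ is connected. Moreover, the map
\begin{equation}\label{onto}
H^1(N;\R)\to H^1(N\setminus Z;\R)
\end{equation}
is onto, because $H^2(N,N\setminus Z)$ is the Borel-Moore homology of $N\cap Z$ in degree $2n-2$.

\begin{lemma}\label{topology}
Let $j\in\{1,2\}$. Let $V\subseteq\ft^*$ be identified with $(-1,1)^j\times(-1,1)^{n-j}$ by smooth coordinates $(\xi,z)$, and let $S=\{\xi=0\}$. There is no component $N$ of $F^{-1}(V)$ such that $N\setminus Z$ is a principal $T$-bundle over a finite covering of a component of $V\setminus S$.
\end{lemma}

\begin{proof}
Suppose that $N$ is such a component. For each $z_0$, the subset $Y=\{|\xi|=1/2,\ z=z_0\}$ of $N$ is a torus and a deformation retract of $N\setminus Z$. Its top cohomology class is a product of classes of degree one, so by \eqref{onto} it extends to $N$. Hence $Y$ is not a boundary in $N$.

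Now approximate $z\circ F$ uniformly on $N$ by a smooth map $\tilde z$ that agrees with it where $|\xi|\geq1/4$. Let $z_0$ be a regular value of $\tilde z$ near $0$. Then $\{\tilde z=z_0,\ |\xi|\leq1/2\}$ is a compact oriented submanifold of $N$ with boundary $Y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subanalytic}]
The critical values of $F|_{M\setminus Z}$ form a bounded subanalytic set, which is a finite union of connected analytic submanifolds. They also lie in countably many rational hyperplanes, one for each facet of the orbit space. By Baire's theorem and analyticity, each of these submanifolds lies in a single hyperplane. So a finite set $\A$ of rational hyperplanes contains all the critical values.

Next we show that $\dim F(Z)<n$. Otherwise, by Hardt's triviality theorem \cite[Chapter 9]{vdd}, the pair $(M,Z)$ is a product over some open subset of $F(Z)$. In a fibre, the complement of $Z$ is subanalytic, so it has finitely many components. Each of them is an orbit and so is compact. Thus $Z$ is open in the fibre, and $Z$ has interior points, which is absurd.

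Suppose that $\dim F(Z)=n-1$. Choose $V$ and $S\subseteq F(Z)$ as in Lemma \ref{topology}, with $j=1$, so that $V\setminus S$ misses $F(Z)\cup\bigcup\A$. Over each half of $V\setminus S$, the orbit space consists of finitely many copies of that half, which we call sheets. For a sheet $\sigma$, let $S_\sigma$ be the set of points of $S$ over which $\sigma$ has an accumulation point in $(M\setminus Z)/T$. Near such a point, $\sigma$ coincides with one half of a local model of the orbit space. So $S_\sigma$ is open, and $\sigma$ extends continuously over it.

The preimages of the sheets are dense in $F^{-1}(V)$. Hence the fibre over a point that lies in every $S_\sigma$ would miss $Z$. So $S$ is covered by the finitely many closed sets $S\setminus S_\sigma$, and one of them has an interior point. After shrinking $V$ about that point, we have $S_\sigma=\emptyset$ for some sheet $\sigma$. The preimage of $\sigma$ is then a component of $F^{-1}(V)\setminus Z$, so it equals $N\setminus Z$ for a component $N$ of $F^{-1}(V)$. This contradicts Lemma \ref{topology}. Therefore $\dim F(Z)\leq n-2$.

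Let $B$ be the union of $F(Z)$ and the pairwise intersections of the hyperplanes of $\A$. The set $F^{-1}(B)$ is subanalytic of codimension at least two, so its complement is connected and dense, and $(\A,B)$ is admissible.

Consider a cycle over a standard neighbourhood $V$. Let $U'$ be its preimage in $M$, and let $N$ be the component of $F^{-1}(V)$ that contains $U'$. Then $N\setminus F^{-1}(B)$ is connected, so it equals $U'$. By Lemma \ref{topology} with $j=2$, some orbit in $N\setminus Z$ lies over $B$. This orbit is free, since otherwise the cycle would contain points of a facet. Hence the orbit space is locally diffeomorphic to $\ft^*$ at this orbit, and a small meridian of $B$ lifts to a closed loop in the cycle. The cycle therefore has degree one, and Proposition \ref{global} completes the proof.
\end{proof}

\begin{corollary}\label{logconcave}
Let $F$ be as in Theorem \ref{subanalytic} and let $\pi\colon\ft^*\to\R^k$ be linear and onto. Then $\pi\circ F$ pushes the Liouville measure of $M$ forward to a log-concave measure.
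\end{corollary}

\begin{proof}
The set $Z$ has measure zero, and almost every fibre is one free orbit. So $F$ pushes the Liouville measure to the Lebesgue measure on the convex set $F(M)$. Apply the Brunn-Minkowski inequality.
\end{proof}

\section{Examples}\label{s:examples}

\begin{example}[Gelfand-Zeitlin systems]
On a regular coadjoint orbit of a unitary group, the Gelfand-Zeitlin map lists the eigenvalues of the leading principal submatrices \cite{gs-gz}. Let $\A$ consist of the hyperplanes on which an interlacing inequality is an equality. The map is smooth unless some submatrix has a double eigenvalue, and a double eigenvalue forces two independent equalities. So the singular values lie in $B$, and the map is of the kind considered in Theorem \ref{main}. In general it has fibres that are not tori, so the singularities cannot be removed by extending the action.
\end{example}

\begin{example}[A circle action with no integrable completion]
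Karshon constructed a Hamiltonian circle action on a compact six-manifold whose Duistermaat-Heckman measure is not log-concave \cite{karshon}. By Corollary \ref{logconcave}, its momentum map is not a component of any map $F$ as in Theorem \ref{subanalytic}.
\end{example}

The remaining examples illustrate the hypotheses.

\begin{example}[Singularities in codimension one]
Let $h_1,h_2\colon S^2\times S^2\to[-1,1]$ generate the rotations of the two factors, and let $F=(h_1,h_2+|h_1|)$. This map generates an effective torus action on the dense, disconnected set $h_1\neq0$. Its image is not convex.
\end{example}

\begin{example}[A reflex corner]\label{L}
Let $\Delta=[0,2]^2\setminus(1,2]^2$. By \cite{kl} there is a toric manifold with orbit space $\Delta\setminus\{(1,1)\}$. The normals of the two edges at $(1,1)$ form a basis of $\Z^2$, so its end is diffeomorphic to $S^3\times\R$. Adding one point gives a closed four-manifold, to which the momentum map extends continuously with non-convex image $\Delta$. Every hypothesis of Theorem \ref{main} holds, except that $\omega$ is not defined at the added point.
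\end{example}

\begin{example}[Branch points]
Take two rectangles with sides parallel to the axes whose union is a cross. Slit both along one segment in their common interior, and glue them crosswise. Doing the same to the two toric manifolds gives a closed four-manifold with a closed two-form, which is symplectic except along two tori. The momentum map is smooth and its orbit space has no reflex corner. Nevertheless its image is not convex, and some of its fibres are disconnected. So branching has to be excluded even to prove convexity of the image.
\end{example}

\section{Convexity and Symplectic Fillings}\label{s:fillings}

For $n=2$ the set $B$ is finite, and the preimage of a small circle about a point of $B$ is a contact toric three-manifold. An arc of angle greater than $\pi$ gives an overtwisted contact structure (see \cite{ms}), and these are not fillable by the theorem of Gromov and Eliashberg \cite{eliashberg1}. A cycle of degree $k$ gives the contact structure $\xi_k$ on $T^3$. Eliashberg proved that it has no strong filling for $k\geq2$ \cite{eliashberg2}. Propositions \ref{reflex} and \ref{branch} extend these two facts to all dimensions, in a form that is local along the singular set. If a complementary $(n-2)$-torus acted smoothly near the singular fibres, one could try to reduce to dimension four. We assume no such action.

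The device of capping off an invariant region and following a family of spheres until it has nowhere to go is familiar from the theory of fillings. In particular, Massot, Niederkr\"uger and Wendl use it for higher-dimensional analogues of Giroux torsion \cite{mnw}. Their caps are attached along compact hypersurfaces. The new ingredients in Proposition \ref{branch} are the use of incomplete caps, the area count that keeps the spheres away from their edges, and the dependence of the target on the positions of the ends.

Shelukhin, Tonkonog and Vianna obtain convex bounds on the flux of Lagrangian isotopies from a concavity property of the Fukaya algebra \cite{stv}. Proposition \ref{reflex} reflects the same phenomenon: the small disc near a facet cannot shrink to zero area on a regular torus. Toric structures on four-manifolds whose form is allowed to degenerate were studied by Gay and Symington \cite{gay-symington}.

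For smooth integrable systems with non-degenerate singularities, convexity and connectedness are studied in \cite{rwz} and \cite{st}. There the singularities have normal forms, and the action coordinates may have monodromy. Our setting is complementary, since the action coordinates are global and the singular fibres have no normal form.

\end{document}
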